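\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\cy}{\operatorname{cy}}
\newcommand{\holim}{\operatornamewithlimits{holim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cN}{\mathcal{N}}
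\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dR}{\widehat{L\Omega}{}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{On the $K$-theory of curves with planar singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $k$ be a regular noetherian $\Fp$-algebra, let $a,b \geq 2$ be
integers, and put $A = k[x,y]/(x^b-y^a)$ and $\fa = (x,y)$. For $a$ and
$b$ relatively prime, Hesselholt~\cite[Theorem~A]{h} described the groups
$K_q(A,\fa)$ by means of de~Rham-Witt forms, subject to a conjecture on
the equivariant homotopy type of certain simplicial complexes.
Angeltveit~\cite{angeltveit} has since shown that this description holds
unconditionally. In this paper, we remove the hypothesis that $a$ and $b$
be relatively prime, and we prove the conjecture itself in a strengthened
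form. Over a perfect field, we then treat all reduced curves with planar
singularities: we show that the odd relative $K$-groups vanish and, if
the field is finite, we find the orders of the even ones.

We need some notation for the first result. Let $g$ be the greatest
common divisor of $a$ and $b$, write $a = ga_0$ and $b = gb_0$, and let
$$G = \Z^2/\Z \cdot (b,-a), \qquad \deg(i,j) = a_0i+b_0j.$$
Let $G_+ \subset G$ be the set of elements of positive degree. For
$\mu \in G_+$, let $\ell(\mu)$ be the number of pairs of positive
integers in the class $\mu$, and for $r \geq 0$, let
$$s(\mu,r) = \card\{ v \geq 0 \mid \ell(p^v\mu) \leq r \}.$$
Finally, let $u$ be the $p$-adic valuation of $b$, and define
$$\begin{aligned}
D & = \{ \mu \in G_+ \mid \text{$p \nmid \deg(\mu)$ and $\mu$ is not a
multiple of $(1,0)$ in $G$} \}, \\
D' & = \{ \mu \in D \mid \text{$p^u\mu$ is a multiple of $(0,1)$ in
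$G$} \}.
\end{aligned}$$
We write $W_s\Omega_k^q$ for the $p$-typical de~Rham-Witt groups, which
are zero if $s \leq 0$ or $q < 0$.

\begin{bigthm}\label{main}Let $k$ be a regular noetherian $\Fp$-algebra,
and let $a,b \geq 2$ be any integers such that $p$ does not divide $a$.
There is a long exact sequence, natural in $k$,
$$\begin{aligned}
\cdots \to \bigoplus_{r \geq 0} \bigoplus_{\mu \in D'}
W_{s(\mu,r)-u}\Omega_k^{q-2r}
& \xrightarrow{\;V^u\;} \bigoplus_{r \geq 0} \bigoplus_{\mu \in D}
W_{s(\mu,r)}\Omega_k^{q-2r} \to K_q(A,\fa) \\
& \xrightarrow{\;\;\partial\;\;} \bigoplus_{r \geq 0}
\bigoplus_{\mu \in D'} W_{s(\mu,r)-u}\Omega_k^{q-1-2r} \to \cdots,
\end{aligned}$$
in which every sum has only finitely many non-zero terms.
\end{bigthm}

Up to interchanging $a$ and $b$, the hypothesis says that $A$ is reduced.
For $g = 1$, the sequence is the $p$-typical decomposition of the one
in~\cite[Theorem~A]{h}. For $g > 1$, the curve has $g$ geometric
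branches; tacnodes and ordinary multiple points $x^g = y^g$ are examples.
If $p$ divides neither $a$ nor $b$, then $u = 0$, and we get an
isomorphism
$$K_q(A,\fa) \cong \bigoplus_{r \geq 0}\,
\bigoplus_{\mu \in D \smallsetminus D'} W_{s(\mu,r)}\Omega_k^{q-2r}.$$
If $k$ is perfect, then the odd groups vanish, and $K_{2r}(A,\fa)$ is the
sum over $\mu \in D$ of the groups $W_h(k)$, where
$h = \min\{s(\mu,r),u\}$ for $\mu \in D'$ and $h = s(\mu,r)$ otherwise.

The proof rests on a small model for the cyclic bar-construction of the
monoid of monomials in $A$. We resolve this monoid by free commutative
monoids and replace their cyclic bar-constructions by unions of tori. The
tori assemble to joins of circles and finite sets, and from that point
on, the methods of Hesselholt and Madsen~\cite{hm,hm1} apply.

The model also settles~\cite[Conjecture~B]{h}, whose terms we now recall.
Suppose that $g = 1$, and choose $(c,d)$ with $ad-bc = 1$. Let $C_m$ be
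the subgroup of order $m$ of the circle group $\T$, and let
$\Delta^{m-1}$ be the simplex with vertex set $C_m$. A face
$F \subset C_m$ cuts the circle into arcs, whose lengths in units of
$2\pi/m$ are called the gaps of $F$. The faces all of whose gaps lie in
$\Z_{\geq 0}a + \Z_{\geq 0}b$ form a subcomplex $\Sigma(a,b,m)$, and
$$X(a,b,m) = \Delta^{m-1}/\Sigma(a,b,m).$$
Let $\C(n)$ be the character $z \mapsto z^n$, and let $\lambda(a,b,m)$ be
the sum of the $\C(n)$ with $cm/a < n < dm/b$. For a space $Z$, let
$\widetilde{Z}$ be the mapping cone of $Z_+ \to S^0$. The pointed
$C_m$-space $Y(a,b,m)$ is obtained from $S^{\lambda(a,b,m)}$ by smashing
with $\widetilde{C}_a$ if $a \mid m$, and with $\widetilde{C}_b$ if
$b \mid m$; the group $C_m$ acts on these factors through the $(m/a)$th
and $(m/b)$th power maps. If $m = st$, then there are
$C_t$-homeomorphisms
$$r_{X,s} \colon \rho_s^*X(a,b,m)^{C_s} \to X(a,b,t), \qquad
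r_{Y,s} \colon \rho_s^*Y(a,b,m)^{C_s} \to Y(a,b,t),$$
where $\rho_s \colon \T \to \T/C_s$ is the $s$th root. The inverse of the
first takes a vertex to the barycenter of its $s$th roots, and the
inverse of the second identifies $\C(n)$ with $\C(sn)$.

\begin{bigthm}\label{conjecture}Let $1 < a < b$ be relatively prime.
There are pointed $C_m$-homotopy equivalences
$$u(a,b,m) \colon X(a,b,m) \to Y(a,b,m) \qquad (m \geq 1)$$
such that, whenever $m = st$, the maps
$r_{Y,s} \circ \rho_s^*u(a,b,m)^{C_s}$ and $u(a,b,t) \circ r_{X,s}$ are
pointed $C_t$-homotopic.
\end{bigthm}

The conjecture asks only that the maps $u(a,b,m)$ become homology
isomorphisms after induction to $\T$. That they might be equivalences was
suggested by computations of Welker reported in~\cite{h}.

We turn to general curves. Let $k$ be a perfect field of characteristic
$p$, let $A$ be a reduced $k$-algebra of finite type and pure dimension
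one, and let $B$ be its normalization. Let $\fa \subset A$ be the radical
ideal of the singular locus and $\fb \subset B$ the radical of $\fa B$.
For a functor $\Phi$ from rings to spectra or complexes, we define
$$\Phi^{\sharp}(A) = \operatorname{fiber}(\Phi(A,\fa) \to \Phi(B,\fb)).$$
Thus $K^{\sharp}(A)$ is the obstruction to computing $K(A)$ by a
Mayer-Vietoris sequence from the regular rings $B$, $A/\fa$, and $B/\fb$.
For the curves in Theorem~\ref{main}, it is $K(A,\fa)$. We say that $A$
has planar singularities if its local rings have embedding dimension at
most two.

\begin{bigthm}\label{planar}Let $k$ be a perfect field of characteristic
$p > 0$, and let $A$ be a reduced $k$-algebra of finite type and pure
dimension one with planar singularities.
\begin{enumerate}
\item[{\rm (1)}]The group $K_q^{\sharp}(A)$ is zero if $q$ is odd or
negative.
\item[{\rm (2)}]If $k$ is finite and $r \geq 0$, then
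$K_{2r}^{\sharp}(A)$ is finite of order
$$\card(\fb/\fa)^{r+1} \cdot \card(B/A)^r.$$
\end{enumerate}
\end{bigthm}

No grading on $A$ is assumed, and there is no condition on $p$. For a
single rational singular point with $\rho$ geometric branches and
$\delta = \dim_k(B/A)$, the order is $\card(k)$ raised to the power
$(2r+1)\delta - (r+1)(\rho-1)$. For a cusp, this exponent is the length
$\frac{1}{2}(2r+1)(a-1)(b-1)$ found in~\cite{h}. The planarity hypothesis
cannot be dropped, since the three coordinate axes in affine $3$-space
have non-zero odd groups~\cite{speirs}.

We prove Theorem~\ref{planar} with the filtration of topological cyclic
homology by Bhatt, Morrow, and Scholze~\cite{bms}, whose graded pieces
are the fibers of maps $\can - \varphi_i$. The idea of finding an Euler
characteristic by comparing $\can-\varphi_i$ with $\can$ is used by
Antieau, Krause, and Nikolaus~\cite{akn} for the rings $\Z/p^n$, where it
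is justified by means of a filtration of the ring. Here we justify it by
showing that the Frobenius acts nilpotently on $\TP_*^{\sharp}(A)$.
Theorem~\ref{planar} does not determine the structure of the even groups.
We also do not address the conjecture on
polytopes~\cite[Conjecture~6.2]{h}, which our proof of
Theorem~\ref{conjecture} avoids.

We end with an account of earlier work. Angeltveit~\cite{angeltveit}
computed the homology of $X(a,b,m)$ and proved that $X(a,b,m)$ and
$Y(a,b,m)$ become equivalent after stabilization, $p$-completion, and
restriction to the Sylow $p$-subgroup of $C_m$. As he points out, this
suffices for the $K$-theory calculation but is weaker than the
conjecture. He also announced a map $X(a,b,m) \to Y(a,b,m)$, not known to
be an equivalence, and he treated cusps over $\Z$. Hesselholt and
Nikolaus~\cite{hn} gave an independent calculation for cusps over perfect
$\Fp$-algebras, which Riggenbach~\cite{riggenbach} extended to perfectoid
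rings. All of these papers assume that $g = 1$. The node was treated by
Hesselholt~\cite{haxes}, and the coordinate axes in any dimension by
Speirs~\cite{speirs}. For curves in characteristic zero, see Geller,
Reid, and Weibel~\cite{grw}. The non-cyclic analogues of $\Sigma(a,b,m)$
are the Frobenius complexes, whose homotopy types were found by Clark and
Ehrenborg~\cite{ce}; see also Tounai~\cite{tounai}.

\section{Configurations on the circle}\label{circlesection}

In this section, we replace the cyclic bar-construction of a free
commutative monoid by a union of tori, naturally in the monoid. Monoids
are written additively, and spaces are compactly generated weak
Hausdorff.

By a cyclotomic space, we mean a $\T$-space $U$ with $\T$-homeomorphisms
$\phi_s \colon U \to \rho_s^*U^{C_s}$ for $s \geq 1$. If only $\phi_p$ is
given, then we call $U$ a $p$-cyclotomic space. A weak equivalence that
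commutes with $\phi_s$ is automatically a weak equivalence on $C_s$-fixed
points.

Let $\Pi$ be a commutative monoid. The points of the cyclic
bar-construction $N^{\cy}(\Pi)$ are the finite formal sums
$\sum \alpha_k[z_k]$ with $\alpha_k \in \Pi$ and $z_k \in \T$. Namely,
the point of the simplex $(\alpha_0,\dots,\alpha_q)$ with barycentric
coordinates $(t_0,\dots,t_q)$ is the sum with
$z_k = \exp(2\pi i(t_0+\dots+t_{k-1}))$. The group $\T$ acts by rotation,
and the usual cyclotomic structure, inverse to the maps $r_s$
of~\cite[Section~3]{h}, is
$$\phi_s\Big(\sum_k \alpha_k[z_k]\Big)
= \sum_k \sum_{z^s = z_k} \alpha_k[z].$$
We write $N^{\cy}(\Pi;\alpha)$ for the open and closed subspace where
$\sum \alpha_k = \alpha$.

Let $\T(m)$ be the circle on which $z \in \T$ acts by multiplication by
$z^m$. For $m \geq 1$, a $\T$-space over $\T(m)$ is canonically
homeomorphic to $\T \times_{C_m} F$, where $F$ is its fiber over $1$. We
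apply this to the $\T$-map
$$\kappa \colon N^{\cy}(\Z_{\geq 0};m) \to \T(m), \qquad
\kappa([z_1]+\dots+[z_m]) = \prod_k (-z_k).$$
The signs ensure that $\kappa \circ \phi_s = \kappa$, since
$\prod_{z^s = w}(-z) = -w$.

\begin{lemma}\label{simplex}For $m \geq 1$, there is a
$C_m$-homeomorphism $\Delta^{m-1} \to \kappa^{-1}(1)$ with the following
properties.
\begin{enumerate}
\item[{\rm (1)}]It takes an interior point of the face $F$ to a sum whose
non-zero multiplicities are the gaps of $F$.
\item[{\rm (2)}]It identifies $\phi_s$ with the affine map
$\Delta^{m-1} \to \Delta^{sm-1}$ that takes a vertex to the barycenter of
its $s$th roots.
\end{enumerate}
\end{lemma}

\begin{proof}A point of $N^{\cy}(\Z_{\geq 0};m)$ can be written as
$\sum_{k=1}^m [\exp(2\pi i\theta_k)]$ with $\theta \colon \Z \to \R$
non-decreasing and $\theta_{k+m} = \theta_k+1$. The sequence $\theta$ is
unique up to a shift of the index, and a shift by one changes
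$\theta_1+\dots+\theta_m$ by one. The point lies in $\kappa^{-1}(1)$ if
and only if this sum is in $m/2+\Z$. So $\kappa^{-1}(1)$ is in bijection
with the set of sequences for which the sum equals $m/2$. This set is
affinely isomorphic to $\Delta^{m-1}$, with $\theta_{k+1}-\theta_k$ as
the coordinate at the vertex $\exp(2\pi ik/m)$. We obtain a continuous
bijection of compact Hausdorff spaces, and it satisfies~(1).

Rotation by $\exp(2\pi i/m)$ takes $(\theta_k)$ to $(\theta_{k-1}+1/m)$,
which has the same sum. Hence the bijection is equivariant. Finally,
$\phi_s$ takes $(\theta_k)$ to $(\theta_k/s)$, whose first $sm$ terms
have sum $m/2+m(s-1)/2 = sm/2$. This gives~(2).
\end{proof}

Let $P = \Z_{\geq 0}^I$ with $I$ finite. For $\alpha \in P$, let
$\T_{\alpha}$ be the subtorus of $P^{\mathrm{gp}} \otimes \T = \T^I$ on
which the coordinates outside the support of $\alpha$ are equal to $1$.
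We define
$$E(P) = \coprod_{\alpha \in P} \{\alpha\} \times \T_{\alpha}$$
and let $z \in \T$ act on $\T_{\alpha}$ by translation by
$\alpha \otimes z$. The subgroup $C_s$ acts trivially on $\T_{\alpha}$ if
$\alpha \in sP$, and without fixed points otherwise. So $E(P)$ is a
cyclotomic space with $\phi_s(\alpha,w) = (s\alpha,w)$. A homomorphism
$f$ between such monoids is a matrix with non-negative entries, and
therefore it maps $\T_{\alpha}$ into $\T_{f(\alpha)}$. Hence $E$ is a
functor.

\begin{lemma}\label{tori}The map
$$\kappa \colon N^{\cy}(P) \to E(P), \qquad
\kappa\Big(\sum \alpha_k[z_k]\Big) =
\Big(\sum \alpha_k, \prod \alpha_k \otimes (-z_k)\Big),$$
is a natural weak equivalence of cyclotomic spaces.
\end{lemma}

\begin{proof}The formula shows that the map is natural and equivariant,
and it commutes with $\phi_s$ by the choice of signs. Both functors
preserve finite products, so it remains to consider $P = \Z_{\geq 0}$.
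In weight $0$, both sides are a point. In weight $m \geq 1$,
Lemma~\ref{simplex} identifies the map with the projection
$\T \times_{C_m} \Delta^{m-1} \to \T/C_m$.
\end{proof}

\section{The cyclic bar-construction as a join}\label{joinsection}

In this section, we determine the cyclic bar-construction of the monoid
of monomials in $k[x,y]/(x^b-y^a)$ and prove Theorem~\ref{conjecture}.

Let $a,b \geq 2$ be arbitrary, and let $M \subset G$ be the image of
$\Z_{\geq 0}^2$. Each element of $M$ has a unique representative $(i,j)$
with $0 \leq i < b$ and $j \geq 0$, so $k[M] = k[x,y]/(x^b-y^a)$. Choose
$(c,d)$ with $a_0d-b_0c = 1$, and make the change of coordinates
$$(m,n) = (a_0i+b_0j,\, ci+dj), \qquad (i,j) = (dm-b_0n,\, a_0n-cm).$$
It takes $(b,-a)$ to $(0,-g)$ and so identifies $G$ with
$\Z \times \Z/g$.

Let $\mu \in G_+$ have degree $m$. We define $J(\mu)$ to be the set of
coordinates $n$ of the representatives $(i,j) \in \Z_{\geq 0}^2$ of
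$\mu$. It is the intersection of a residue class modulo $g$ with the
interval $[cm/a_0,dm/b_0]$. It contains the left end point if and only if
$\mu$ is a multiple of $(1,0)$, and the right end point if and only if
$\mu$ is a multiple of $(0,1)$. Let $\lambda(\mu)$ be the sum of the
$\T$-representations $\C(n)$ for those $n \in J(\mu)$ that are not end
points. Then
\begin{equation}\label{growth}
\dim_{\C}\lambda(\mu) = \ell(\mu) \geq m/(ga_0b_0) - 1.
\end{equation}
For $n \in J(\mu)$, we define a $C_m$-stable subset of $\C(n)$ by
$$Z_n = \begin{cases}
C_{a_0} & \text{if $n = cm/a_0$,} \\
C_{b_0} & \text{if $n = dm/b_0$,} \\
\T & \text{otherwise,}
\end{cases}$$
and we let $Z(\mu)$ be the join of the $Z_n$ with $n \in J(\mu)$. It is
empty if $J(\mu)$ is. The reindexing $n \mapsto sn$ gives an inclusion
$\iota_s \colon Z(\mu) \to Z(s\mu)$, and we define
$$\phi_s \colon \T \times_{C_m} Z(\mu) \to \T \times_{C_{sm}} Z(s\mu),
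\qquad \phi_s(z,\xi) = (z^{1/s},\iota_s(\xi)).$$
The space $Z(s\mu)^{C_s}$ is the join of the factors whose index is
divisible by $s$. If $s$ is prime to $g$, then this is the image of
$\iota_s$, and moreover, multiplication by $s$ is a bijection from $G_+$
onto the set of elements of $G_+$ of degree divisible by $s$. So the
disjoint union of the spaces $\T \times_{C_m} Z(\mu)$ is $p$-cyclotomic
if $p \nmid g$, and cyclotomic if $g = 1$.

We view $N^{\cy}(M;\mu)$ as a space over $\T(m)$ by means of
$\kappa \circ N^{\cy}(\deg)$.

\begin{prop}\label{join}There is a cyclotomic space
$\coprod_{\mu \in G_+} N(\mu)$, and there are maps of $\T$-spaces over
$\T(m)$, where $m = \deg(\mu)$,
$$N^{\cy}(M;\mu) \xleftarrow{\;\varepsilon\;} N(\mu)
\xrightarrow{\;\pi\;} \T \times_{C_m} Z(\mu),$$
which commute with all $\phi_s$. The map $\varepsilon$ is a weak
equivalence. The map $\pi$ is an isomorphism on homology with
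coefficients in $\Z[1/g]$, and it is a weak equivalence if $g = 1$.
\end{prop}

\begin{proof}Let $P[-]$ be the two-sided bar-construction associated with
the maps $a,b \colon \Z_{\geq 0} \to \Z_{\geq 0}$. Thus
$P[q] = \Z_{\geq 0}^{q+2}$ consists of the tuples $(j,r_1,\dots,r_q,i)$.
The first face map deletes $r_1$ and adds $ar_1$ to $j$, the last deletes
$r_q$ and adds $br_q$ to $i$, the others add adjacent entries, and the
degeneracies insert zeros. The $k$th vertex of a tuple is the pair of
exponents
$$\big(i+b(r_{k+1}+\dots+r_q),\; j+a(r_1+\dots+r_k)\big).$$
All vertices have the same class $\mu \in M$, and this defines an
augmentation $P[-] \to M$. Let $(m,n_k)$ be the new coordinates of the
$k$th vertex. Then $m,n_0,\dots,n_q$ are linear forms on $P[q]$, and
\begin{equation}\label{forms}
a_0n_0-cm = j, \qquad n_k-n_{k-1} = gr_k, \qquad dm-b_0n_q = i.
\end{equation}
Hence the tuples over $\mu \in G_+$ correspond bijectively to the chains
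$n_0 \leq \dots \leq n_q$ in $J(\mu)$. In other words, the fiber of the
augmentation over $\mu$ is the nerve of the ordered set $J(\mu)$. The
fiber over $0$ is a point. So $P[-] \to M$ is a weak equivalence, and
therefore so are its cartesian powers. By the realization lemma,
$$\varepsilon \colon |[q] \mapsto N^{\cy}(P[q])| \to N^{\cy}(M)$$
is a weak equivalence. Its domain is a cyclotomic space, since
realization commutes with fixed points for finite groups. We define
$N(\mu)$ to be the part over $\mu$.

Let $E(\mu)[-]$ be the part of $E(P[-])$ over $\mu$. In all the
simplicial spaces in this proof, the degeneracies are inclusions of
unions of components. So realization preserves levelwise weak
equivalences and levelwise homology isomorphisms. In particular,
Lemma~\ref{tori} gives a weak equivalence $N(\mu) \to |E(\mu)[-]|$.

Next, let $V(\mu)[q]$ be the disjoint union, over all chains
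$n_0 \leq \dots \leq n_q$ in $J(\mu)$, of the groups of those
$(w,z_0,\dots,z_q) \in \T^{q+2}$ that satisfy
$$\begin{aligned}
z_0^{a_0} & = w^c && \text{if $n_0 = cm/a_0$,} \\
z_k & = z_{k-1} && \text{if $n_k = n_{k-1}$,} \\
z_q^{b_0} & = w^d && \text{if $n_q = dm/b_0$.}
\end{aligned}$$
The group $\T$ acts with weights $(m,n_0,\dots,n_q)$, and the simplicial
structure maps omit or repeat a pair $(n_k,z_k)$. The linear forms
$m,n_0,\dots,n_q$ induce a homomorphism
$P[q]^{\mathrm{gp}} \otimes \T \to \T^{q+2}$. Since $a_0d-b_0c = 1$, the
characters
$$z_0^{a_0}w^{-c},\; z_1z_0^{-1},\; \dots,\; z_qz_{q-1}^{-1},\;
w^dz_q^{-b_0}$$
form a system of coordinates on $\T^{q+2}$. By~(\ref{forms}), the
homomorphism is diagonal in these coordinates, with exponents
$(1,g,\dots,g,1)$. Moreover, the component of $V(\mu)[q]$ indexed by the
chain that corresponds to $\alpha \in P[q]$ is the subtorus on which the
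coordinates outside the support of $\alpha$ are $1$. We thus obtain a map
of simplicial $\T$-spaces
$$E(\mu)[-] \to V(\mu)[-]$$
that, in each degree, is a bijection on components and, on each
component, is an isogeny of tori whose degree is a power of $g$. It is
therefore a $\Z[1/g]$-homology isomorphism, and a homeomorphism if
$g = 1$.

The coordinate $w$ defines a $\T$-map $|V(\mu)[-]| \to \T(m)$. Its fiber
over $1$ is the realization of the nerve of the partially ordered space
$\coprod_{n \in J(\mu)} Z_n$, in which distinct points of $Z_n$ are
incomparable and all points of $Z_n$ precede all points of $Z_{n'}$ for
$n < n'$. This is the join $Z(\mu)$. Hence
$|V(\mu)[-]| = \T \times_{C_m} Z(\mu)$, and we define $\pi$ to be the
composite map from $N(\mu)$.

Both $\varepsilon$ and $\pi$ are maps over $\T(m)$, by the naturality of
$\kappa$ with respect to $\deg \colon P[q] \to \Z_{\geq 0}$. Finally, the
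map $\phi_s$ on $E(P[-])$ covers the map $V(\mu)[-] \to V(s\mu)[-]$ that
multiplies the $n_k$ by $s$ and leaves $(w,z_0,\dots,z_q)$ unchanged.
The realization of the latter is the map $\phi_s$ defined above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conjecture}]Here $g = 1$, so
$G = \Z$ and $M = \Z_{\geq 0}a+\Z_{\geq 0}b$. By
Lemma~\ref{simplex}~(1), the fiber of $N^{\cy}(M;m)$ over $1 \in \T(m)$
is $\Sigma(a,b,m)$. Taking fibers in Proposition~\ref{join}, we obtain
$C_m$-maps
$$\Sigma(a,b,m) \xleftarrow{\;\varepsilon\;} F(m)
\xrightarrow{\;\pi\;} Z(m).$$
They are weak equivalences, because they are the maps of fibers induced
by weak equivalences of fiber bundles over a circle. If $m = st$, then
$\phi_s$ identifies this diagram for $t$ with the diagram of $C_s$-fixed
points for $m$. Hence both maps are weak equivalences on all fixed sets.

The outer terms are $C_m$-CW-complexes after subdivision. By the
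equivariant Whitehead theorem, there is a $C_m$-map
$\sigma_m \colon \Sigma(a,b,m) \to F(m)$, unique up to $C_m$-homotopy,
such that $\varepsilon\sigma_m$ is $C_m$-homotopic to the identity.
Moreover, $\pi\sigma_m$ is a $C_m$-homotopy equivalence. By uniqueness,
$\rho_s^*\sigma_m^{C_s}$ corresponds to $\sigma_t$ up to $C_t$-homotopy.
The simplex $\Delta^{m-1}$ and the cone $CZ(m)$ are equivariantly
contractible. So $\pi\sigma_m$ extends, uniquely up to homotopy, to a
$C_m$-homotopy equivalence of pairs
$$(\Delta^{m-1},\Sigma(a,b,m)) \to (CZ(m),Z(m)).$$
We let $u(a,b,m)$ be the induced map of quotients.

It remains to identify the target. Radial rescaling in $\bigoplus \C(n)$
identifies $CZ(m)$ with the product of the cones $CZ_n \subset \C(n)$,
and $CZ(m)/Z(m)$ with the smash product of the spaces $\widetilde{Z}_n$.
The indices that are not end points contribute $S^{\lambda(a,b,m)}$. The
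left end point occurs if and only if $a \mid m$, and then
$\zeta \mapsto \zeta^c$ is a $C_m$-isomorphism $C_a \to Z_{cm/a}$.
Likewise, if $b \mid m$, then $\zeta \mapsto \zeta^d$ is a
$C_m$-isomorphism $C_b \to Z_{dm/b}$. So $CZ(m)/Z(m) = Y(a,b,m)$. Under
these identifications, $\iota_s$ induces $r_{Y,s}^{-1}$, and by
Lemma~\ref{simplex}~(2), $\phi_s$ induces $r_{X,s}^{-1}$. This proves the
stated compatibility.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainsection}

In this section, we combine Proposition~\ref{join} with known results on
topological cyclic homology. We write $T(k)$ for the topological
Hochschild $\T$-spectrum and $\TC$ for $p$-typical topological cyclic
homology, and we use non-connective $K$-theory. We begin with the
argument of~\cite[Theorem~4.1]{h}, in the generality that we need.

\begin{lemma}\label{excision}Let $A \subset B$ be commutative
$\Fp$-algebras with ideals $\fa \subset A$ and $\fb \subset B$ such that
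$\fa \subset \fb$. Suppose that $I \subset \fa$ is an ideal of both $A$
and $B$, and that $\fa/I$ and $\fb/I$ are nilpotent. Then the cyclotomic
trace $K^{\sharp}(A) \to \TC^{\sharp}(A)$ is an equivalence.
\end{lemma}

\begin{proof}On $\Fp$-algebras, the fiber $\Phi$ of the cyclotomic trace
is invariant under nilpotent extensions and satisfies
excision~\cite[Theorems~B and~D]{gh}; see also~\cite{lt}. Hence
$\Phi(A,\fa) \simeq \Phi(A,I) \simeq \Phi(B,I) \simeq \Phi(B,\fb)$.
\end{proof}

For a finite dimensional complex $\T$-representation $\lambda$, let
$\TR^n_{q-\lambda}(k;p)$ be the $q$th homotopy group of
$(T(k) \wedge S^{\lambda})^{C_{p^{n-1}}}$. The following
is~\cite[Theorem~2.3 and Proposition~2.5]{h}.

\begin{theorem}\label{trgroups}There are classes
$\sigma_{r,n} \in \TR^n_{2r-\lambda}(\Fp;p)$ with
$F(\sigma_{r,n}) = \sigma_{r,n-1}$ such that, for every regular
noetherian $\Fp$-algebra $k$, the maps
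$\omega \mapsto \omega \cdot \sigma_{r,n}$ on $W_n\Omega_k^{q-2r}$
factor through an isomorphism
$$\bigoplus_{r \geq 0} W_{h(r)}\Omega_k^{q-2r} \to
\TR^n_{q-\lambda}(k;p),$$
where $h(r)$ is the number of integers $0 \leq j < n$ with
$\dim_{\C}(\lambda^{C_{p^j}}) \leq r$.
\end{theorem}

If $U$ is a pointed $p$-cyclotomic space, then $T(k) \wedge U$ is a
$p$-cyclotomic spectrum, and we write $\TC(k;U)$ for its topological
cyclic homology. This functor preserves cofibration sequences. It takes
$\Fp$-homology isomorphisms to equivalences, since the underlying
spectrum of $T(k)$ is an $\Fp$-module. It lowers connectivity by at most
one, and so it takes a wedge sum of spaces whose connectivities tend to
infinity to the corresponding sum, which is also the product.

\begin{proof}[Proof of Theorem~\ref{main}]Let
$\bar{M} = \Z_{\geq 0} \times \Z/g \subset G$, let
$B = k[\bar{M}] = k[\Z/g][t]$, and let $\fb = (t)$. Since $p \nmid g$,
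the ring $k[\Z/g]$ is regular, and hence $K(B,\fb) = 0$. Every element of
$G$ of degree at least $ga_0b_0$ lies in $M$, and these elements span an
ideal $I$ as in Lemma~\ref{excision}. For a monoid $\Pi$, there is a
natural cyclotomic equivalence
$T(k[\Pi]) \simeq T(k) \wedge N^{\cy}(\Pi)_+$
by~\cite[Theorem~7.1]{hm}. We conclude that
$$K(A,\fa) \simeq \Sigma^{-1}\TC\Big(k;
\bigvee_{\mu \in G_+} X(\mu)\Big),$$
where $X(\mu)$ is the mapping cone of
$N^{\cy}(M;\mu)_+ \to N^{\cy}(\bar{M};\mu)_+$.

The space $N^{\cy}(\bar{M};\mu)$ is the product of
$N^{\cy}(\Z_{\geq 0};m)$ and a classifying space of $\Z/g$, so its map to
$\T(m)$ is an $\Fp$-homology isomorphism. This map commutes with
$\phi_p$. Therefore, by Proposition~\ref{join}, we may replace $X(\mu)$
by
$$Y(\mu) = \T_+ \wedge_{C_m} \widetilde{Z}(\mu).$$
As in the proof of Theorem~\ref{conjecture}, the space
$\widetilde{Z}(\mu)$ is obtained from $S^{\lambda(\mu)}$ by smashing with
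$\widetilde{C}_{a_0}$ if $\mu$ is a multiple of $(1,0)$, and with
$\widetilde{C}_{b_0}$ if $\mu$ is a multiple of $(0,1)$. The group $C_m$
acts transitively on each of $C_{a_0}$, $C_{b_0}$, and
$C_{a_0} \times C_{b_0}$ that occurs. After untwisting, $Y(\mu)$ is
therefore the smash product of $S^{\lambda(\mu)}$ and the iterated
mapping cone of the square of projections
$$\begin{array}{ccc}
(\T/C_{m/a_0b_0})_+ & \longrightarrow & (\T/C_{m/a_0})_+ \\
\downarrow & & \downarrow \\
(\T/C_{m/b_0})_+ & \longrightarrow & (\T/C_m)_+.
\end{array}$$
Here the top row is replaced by points unless $\mu$ is a multiple of
$(1,0)$, and the left column is replaced by points unless $\mu$ is a
multiple of $(0,1)$.

The set $G_+$ is the disjoint union of the orbits
$\{\mu,p\mu,p^2\mu,\dots\}$ with $p \nmid \deg(\mu)$. So
by~(\ref{growth}), the spectrum $K(A,\fa)$ is the sum over these $\mu$ of
the spectra
$$K(\mu) = \Sigma^{-1}\TC\Big(k; \bigvee_{v \geq 0} Y(p^v\mu)\Big).$$
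We fix one such $\mu$. The group $G$ has no $p$-torsion, and $a_0$ and
$b_0$ have $p$-adic valuations $0$ and $u$. Comparing degrees, we find
that $p^v\mu$ is a multiple of $(1,0)$ if and only if $\mu$ is, and that
$p^v\mu$ is a multiple of $(0,1)$ if and only if $v \geq u$ and $p^u\mu$
is.

If $\mu \notin D$, then for all $v$, the vertical maps in the square are
given by coverings of circles of degree $a_0$, or are maps of points. So
they are $\Fp$-homology isomorphisms, and $K(\mu) = 0$.

Suppose that $\mu \in D$. We put $\lambda_v = \lambda(p^v\mu)$, so that
$\rho_p^*\lambda_v^{C_p} = \lambda_{v-1}$, and for $w \geq 0$, we
consider the $p$-cyclotomic space
$$U_w = \bigvee_{v \geq w} (\T/C_{p^{v-w}})_+ \wedge S^{\lambda_v}.$$
Replacing the cyclic groups in the square by their Sylow $p$-subgroups
does not change $\Fp$-homology. Hence $\Sigma K(\mu)$ is $\TC(k;U_0)$ if
$\mu \notin D'$, and it is the cofiber of the map
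$\TC(k;U_u) \to \TC(k;U_0)$ induced by the projections if $\mu \in D'$.

We evaluate these spectra as in~\cite[Section~8]{hm}. For a $\T$-spectrum
$E$, the Wirthm\"{u}ller isomorphism gives natural $p$-adic equivalences
$$\Sigma E^{C_{p^j}} \simeq (E \wedge (\T/C_{p^j})_+)^{\T} \simeq
\holim_F \, (E \wedge (\T/C_{p^j})_+)^{C_{p^n}},$$
under which the projection $\T/C_{p^j} \to \T/C_{p^{j+1}}$ induces the
transfer $V$. It follows that
$$\holim_F \, (T(k) \wedge U_w)^{C_{p^n}} \simeq
\prod_{v \geq w} \Sigma(T(k) \wedge S^{\lambda_v})^{C_{p^{v-w}}}.$$
The restriction map $R$ takes the factor $v$ to the factor $v-1$ and
annihilates the factor $v = w$. Forming the homotopy equalizer of $R$ and
the identity, we get
$$\Sigma^{-1}\TC(k;U_w) \simeq
\holim_R \, (T(k) \wedge S^{\lambda_v})^{C_{p^{v-w}}},$$
and $U_u \to U_0$ induces $V^u$.

The fiber of the $v$th structure map in this limit is a homotopy orbit
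spectrum of $T(k) \wedge S^{\lambda_v}$, whose connectivity tends to
infinity with $v$. So the $q$th homotopy group of the limit is
$\TR_{q-\lambda_v}^{v-w+1}(k;p)$ for any sufficiently large $v$. The
sequence $\ell(p^v\mu)$ is non-decreasing, and hence the number of
$v \geq w$ with $\ell(p^v\mu) \leq r$ is $\max\{s(\mu,r)-w,0\}$. Now
Theorem~\ref{trgroups} gives
$$\pi_q\Sigma^{-1}\TC(k;U_w) \cong
\bigoplus_{r \geq 0} W_{s(\mu,r)-w}\Omega_k^{q-2r}.$$
We use the same $v$ for $w = 0$ and $w = u$. The projection formula
$$V^u(\omega \cdot \sigma_{r,v-u+1})
= V^u(\omega \cdot F^u(\sigma_{r,v+1}))
= V^u(\omega) \cdot \sigma_{r,v+1}$$
then identifies the transfer with the Verschiebung of de~Rham-Witt forms.
Summing over $\mu \in D$, we obtain the long exact sequence. The sums are
finite by~(\ref{growth}).
\end{proof}

\begin{example}Consider the curve $y^2 = x^{2n}$ with $p \nmid 2n$. The
class of $(i,j)$ in $G$ is determined by its degree $m = i+nj$ and the
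parity of $j$. The classes with $j$ even are the multiples of $(1,0)$. A
class with $j$ odd is a multiple of $(0,1)$ if and only if $m \equiv n$
modulo $2n$, and it has $\ell \leq r$ if and only if $m \leq (2r+1)n$.
Therefore,
$$K_q(A,\fa) \cong \bigoplus_{r \geq 0} \bigoplus_{m}
W_{s(m,r)}\Omega_k^{q-2r},$$
where $m$ ranges over the positive integers prime to $p$ and not
congruent to $n$ modulo $2n$, and where $s(m,r)$ is the number of
$v \geq 0$ with $p^vm \leq (2r+1)n$. For $n = 1$, this is the calculation
for the node in~\cite{haxes}. If $k$ is a finite field, then
$K_{2r}(A,\fa)$ has order $\card(k)^{(2r+1)n-(r+1)}$, in agreement with
Theorem~\ref{planar} for $\delta = n$ and $\rho = 2$.
\end{example}

\section{Derived de~Rham-Witt forms}\label{derivedsection}

In this section, we begin the proof of Theorem~\ref{planar} by bounding
the degrees in which the graded pieces of $\TC^{\sharp}(A)$ have
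cohomology. Complexes are graded cohomologically, and we say that a
complex lies in certain degrees if its cohomology does.

We first state the results that we use. For an $\Fp$-algebra $R$, put
$$L^h(R) = (\textstyle\bigwedge^h L_{R/\Fp})[-h].$$
These are the graded pieces of both the Hodge filtration
$L\Omega_R^{\geq h}$ and the increasing conjugate filtration
$\Fil_h^{\conj}L\Omega_R$ of the derived de~Rham complex. Let $\dR_R$ be
the Hodge completion. Suppose that $L_{R/\Fp}$ has Tor-amplitude in
$[-1,0]$. Let $\cN^{\geq 0}(R)$ be the Nygaard completed derived
de~Rham-Witt complex, $\cN^{\geq i}(R)$ its Nygaard filtration, and
$\cN^i(R)$ the graded pieces. There are natural maps
$\can,\varphi_i \colon \cN^{\geq i}(R) \to \cN^{\geq 0}(R)$ of derived
$p$-complete complexes, and $\Z_p(i)(R)$ is the fiber of
$\can-\varphi_i$. Statements (W1)--(W4) below are
from~\cite[Theorems~1.12 and~8.17, Sections~8.1--8.2]{bms}, and (W5)
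is~\cite[Theorem~5.2]{ammn}.

\begin{enumerate}
\item[(W1)]There are cofibration sequences, compatible as $i \geq 0$
varies,
$$\cN^{\geq i-1}(R) \xrightarrow{\;\tilde{p}\;} \cN^{\geq i}(R) \to
\dR_R^{\geq i},$$
where $\cN^{\geq -1} = \cN^{\geq 0}$. Both composites of $\tilde{p}$ with
$\cN^{\geq i} \to \cN^{\geq i-1}$ are multiplication by $p$.
\item[(W2)]The map $\varphi_0$ is induced by the absolute Frobenius of
$R$. The restriction of $\varphi_i$ to $\cN^{\geq i+1}(R)$ is
$p\varphi_{i+1}$, and $\varphi_{i+1}\tilde{p} = \varphi_i$.
\item[(W3)]The composite of $\varphi_i$ with $\cN^{\geq 0}(R) \to \dR_R$
factors through an equivalence $\cN^i(R) \to \Fil_i^{\conj}L\Omega_R$.
\item[(W4)]The spectra $\TP(R) = T(R)^{t\T}$ and $\TC(R)$ have natural
complete and exhaustive filtrations with graded pieces
$\cN^{\geq 0}(R)[2i]$ for $i \in \Z$, and $\Z_p(i)(R)[2i]$ for
$i \geq 0$, respectively.
\item[(W5)]If $(R,I)$ is a henselian pair, then $\Z_p(i)(R,I)$ lies in
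degrees $\leq i$.
\end{enumerate}

Next, we pass to complete local rings.

\begin{lemma}\label{completion}Let $A$ be a reduced algebra of finite
type and pure dimension one over a perfect field of characteristic $p$,
and let $\hat{A}$ be its $\fa$-adic completion. Then
$T^{\sharp}(A) \to T^{\sharp}(\hat{A})$ is an equivalence, where the
target is formed with $\hat{B} = \hat{A} \otimes_A B$. The same holds for
$\TP^{\sharp}$ and $\TC^{\sharp}$.
\end{lemma}

\begin{proof}The flat map $A \to \hat{A}$ is a base-change of the
completion $P \to \hat{P}$ of a polynomial ring. The latter map is
regular, and $\hat{P}$ is generated over $P$ by $p$th powers, so
$L_{\hat{P}/P} = 0$. Hence $L_{\hat{A}/A} = 0$, and
$$L^{h,\sharp}(\hat{A}) \simeq \hat{A} \otimes_A L^{h,\sharp}(A).$$
The cohomology modules of $L^{h,\sharp}(A)$ are supported on the singular
locus, so the right-hand side is $L^{h,\sharp}(A)$. By the
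Hochschild-Kostant-Rosenberg filtration, the statement holds for
Hochschild homology over $\Fp$, which is $T(-) \otimes_{T(\Fp)} \Fp$.
Base-change along $T(\Fp) \to \Fp$ detects equivalences of bounded below
modules, and the lemma follows.
\end{proof}

Lemma~\ref{excision}, applied to the conductor ideal, and
Lemma~\ref{completion} show that the spectrum $K^{\sharp}(A)$ in
Theorem~\ref{planar} is the product of the spectra $\TC^{\sharp}$ of the
complete local rings at the singular points. The formula for the order is
multiplicative as well. So we change notation. \emph{For the rest of the
paper, $A = S/(f)$ with $S = k[[x,y]]$ is one of these complete local
rings, $k$ is its perfect residue field, and $\fa$ is its maximal ideal.}
The normalization $B$ is a finite product of power series rings in one
variable over finite extensions of $k$, and $\fb$ is its radical. The
cotangent complexes of $S$ and $B$ are free of rank two and one, and
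those of $k$ and $B/\fb$ vanish. We abbreviate $\Phi^{\sharp}(A)$ to
$\Phi^{\sharp}$.

\begin{lemma}\label{hodge}The complex $L^{h,\sharp}$ lies in degrees $1$
and $2$, its cohomology is finite dimensional over $k$, and
$$\dim_k H^1(L^{h,\sharp}) - \dim_k H^2(L^{h,\sharp}) = \begin{cases}
\dim_k(\fb/\fa) & \text{if $h = 0$,} \\
\dim_k(B/A) & \text{if $h = 1$,} \\
0 & \text{if $h \geq 2$.}
\end{cases}$$
\end{lemma}

\begin{proof}We have $L^{0,\sharp} = (\fb/\fa)[-1]$. The cotangent
complex of $A$ is the cone of $df \colon A \to A \otimes_S \Omega_S^1$.
Hence, for $h \geq 2$, the complex $L^{h,\sharp} = L^h(A)$ is
\begin{equation}\label{koszul}
A \xrightarrow{\;df\;} A \otimes_S \Omega_S^1
\xrightarrow{\;df\;} A \otimes_S \Omega_S^2,
\end{equation}
placed in degrees $0$, $1$, and $2$. This is the Koszul complex of the
partial derivatives of $f$. They generate an $\fa$-primary ideal, because
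a reduced curve over a perfect field is generically smooth. So the
cohomology has finite length, and $H^0 = 0$, since $A$ has depth one. The
Euler characteristic is zero, since the number of elements exceeds the
dimension of $A$; see~\cite[Chapter~IV.A]{serrelocal}.

It also follows that $L_{A/\Fp} = \Omega_A^1$. So $H^1(L^{1,\sharp})$ and
$H^2(L^{1,\sharp})$ are the kernel and cokernel of
$\Omega_A^1 \to \Omega_B^1$. The kernel is the torsion submodule $\tau$;
let $\bar{\Omega}$ be the image. Put $\omega = A \otimes_S \Omega_S^2$.
The kernel and cokernel of $df \colon \Omega_A^1 \to \omega$ are the two
cohomology groups of~(\ref{koszul}). Thus this map identifies $\omega$
with a module of meromorphic differentials containing $\bar{\Omega}$, and
$\dim_k(\omega/\bar{\Omega}) = \dim_k(\tau)$. By the theorem of
Gorenstein and Rosenlicht~\cite[Chapter~IV, \S3]{serre}, which may be
applied after extending $k$, the module $\omega$ is the module of regular
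differentials on the singular curve, so that $\Omega_B^1 \subset \omega$
and $\omega/\Omega_B^1$ is dual to $B/A$. Therefore,
$\dim_k(\tau) - \dim_k(\Omega_B^1/\bar{\Omega}) = \dim_k(B/A)$.
\end{proof}

\begin{cor}\label{lower}The complexes $\cN^{i,\sharp}$ and
$\cN^{\geq i,\sharp}$ lie in degrees $1$ and $2$. The complex
$\Z_p(i)^{\sharp}$ lies in degrees $\geq 1$, and $H^1(\Z_p(i)^{\sharp})$
has no $p$-torsion.
\end{cor}

\begin{proof}By~(W3), $\cN^{i,\sharp}$ is an iterated extension of the
$L^{h,\sharp}$ with $0 \leq h \leq i$, so it lies in degrees $1$ and $2$.
The same then holds for $\cN^{\geq i,\sharp}$, which is the limit of a
tower of such complexes whose structure maps are surjective on $H^2$.
Likewise, it holds for $\dR^{\geq i,\sharp}$. By~(W1), the complex
$\cN^{\geq i,\sharp}/p$ is an extension of $\dR^{\geq i,\sharp}$ by
$\cN^{i-1,\sharp}$, so it lies in degrees $\geq 1$. Hence both
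$\Z_p(i)^{\sharp}$ and $\Z_p(i)^{\sharp}/p$ lie in degrees $\geq 1$,
which implies the last statement.
\end{proof}

To exclude cohomology in degree $3$, we use the following criterion.

\begin{lemma}\label{criterion}Let $i \geq 1$, and let $R$ be as
in~{\rm (W1)--(W3)}. Suppose that all $L^h(R)$ lie in degrees $\leq n$
and that
$$H^n(\Fil_{i-1}^{\conj}L\Omega_R) \to
H^n(L\Omega_R/L\Omega_R^{\geq i+1})$$
is surjective. Then $\Z_p(i)(R)$ lies in degrees $\leq n$.
\end{lemma}

\begin{proof}As in the previous proof, all $\cN^j(R)$, $\cN^{\geq j}(R)$,
and $\dR_R^{\geq j}$ lie in degrees $\leq n$. So we must show that
$\can-\varphi_i$ is surjective on $H^n$. Its cokernel is derived
$p$-complete, and therefore it suffices to show that its image in
$H^n(\cN^{\geq 0}(R))/p = H^n(\dR_R)$ is the whole group.

On classes coming from $\cN^{\geq i+1}(R)$, the map $\varphi_i$ is
divisible by $p$. Since
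$H^n(\cN^{\geq i+1}(R)) \to H^n(\dR_R^{\geq i+1})$ is surjective by~(W1),
our image contains the image of $H^n(\dR_R^{\geq i+1})$. Next,
$(\can-\varphi_i)\tilde{p}$ is congruent to $-\varphi_{i-1}$ modulo $p$.
Since $H^n(\cN^{\geq i-1}(R)) \to H^n(\cN^{i-1}(R))$ is surjective, (W3)
shows that our image also contains the image of
$H^n(\Fil_{i-1}^{\conj}L\Omega_R)$. By hypothesis, these two subgroups
generate $H^n(\dR_R)$.
\end{proof}

\begin{prop}\label{upper}For all $i \geq 0$, the complex
$\Z_p(i)^{\sharp}$ lies in degrees $\leq 2$. For $i = 0$, it lies in
degrees $\leq 1$.
\end{prop}

\begin{proof}For $i \leq 1$, this follows from~(W5), so let $i \geq 2$.
Lemma~\ref{criterion} applies to $k$ and $B/\fb$ with $n = 0$ and to $B$
with $n = 1$, since in these cases, the map in question is induced by the
identity map of the de~Rham complex. It remains to show that
$\Z_p(i)(A)$ lies in degrees $\leq 2$. For $i = 2$, this again follows
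from~(W5). For $i \geq 3$, we verify the hypothesis of
Lemma~\ref{criterion} with $n = 2$.

Choose a simplicial resolution $P[-] \to A$ by polynomial $S$-algebras.
These are filtered colimits of smooth $\Fp$-algebras by Popescu's
theorem, so the complexes $\Omega_{P[q]}^*$ with their stupid and
canonical truncations compute $L\Omega_A$ with its Hodge and conjugate
filtrations. Since $\Omega_S^3 = 0$, they have subcomplexes
$\Omega_S^2 \otimes_S \Omega_{P[q]/S}^*[-2]$. We obtain a map
$$\Omega_S^2 \otimes_S L\Omega_{A/S}[-2] \to L\Omega_A$$
that takes the $(h-2)$th step of either filtration to the $h$th step. On
the $h$th graded piece of the Hodge filtration, its cofiber is an
extension of
$$(\textstyle\bigwedge^h L_{A/S})[-h] \qquad \text{by} \qquad
\Omega_S^1 \otimes_S (\textstyle\bigwedge^{h-1} L_{A/S})[-h].$$
As $L_{A/S} \simeq A[1]$, these lie in degrees $0$ and $1$, respectively.
It follows that
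$$\Omega_S^2 \otimes_S H^0(L\Omega_{A/S}/L\Omega_{A/S}^{\geq i-1}) \to
H^2(L\Omega_A/L\Omega_A^{\geq i+1})$$
is surjective. So it is enough to prove the surjectivity of
\begin{equation}\label{pdmap}
H^0(\Fil_{i-3}^{\conj}L\Omega_{A/S}) \to
H^0(L\Omega_{A/S}/L\Omega_{A/S}^{\geq i-1}).
\end{equation}
By~\cite[Section~3.3, especially Corollary~3.40]{bhatt}, the complex
$L\Omega_{A/S}$ is the divided power envelope of $(f) \subset S$. The
$h$th step of the Hodge filtration is spanned over $S$ by the divided
powers $f^{[j]}$ with $j \geq h$, and the $h$th step of the conjugate
filtration by those with $j < p(h+1)$. Thus the target of~(\ref{pdmap})
is spanned by the $f^{[j]}$ with $j \leq i-2$, and the domain contains
those with $j < p(i-2)$. Since $i \geq 3$, the map is surjective.
\end{proof}

\section{Nilpotence of the Frobenius}\label{frobeniussection}

In this section, we prove the result that will allow us to treat
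$\can-\varphi_i$ as a small perturbation of $\can$. The decomposition by
cyclic words in the proof is the one used in~\cite{haxes,speirs}.

\begin{prop}\label{nilpotent}The endomorphism $\varphi_0$ of
$H^*(\cN^{\geq 0,\sharp})$ is nilpotent.
\end{prop}

\begin{proof}A finite extension $k'/k$ changes this cohomology by
extension of scalars along $W(k) \to W(k')$. So we may assume that $B$ is
the product of the rings $k[[t_1]],\dots,k[[t_{\rho}]]$. By~(W4) and
Corollary~\ref{lower}, the non-zero cohomology groups are naturally
isomorphic to $\TP_{-1}^{\sharp}$ and $\TP_{-2}^{\sharp}$. Hence,
by~(W2), it suffices to show that the absolute Frobenius acts nilpotently
on $\TP_*^{\sharp}$.

Let $A' = k+\fb \subset B$, and form $\TP^{\sharp}(A')$ with respect to
the ideal $\fb$. There is a cofibration sequence, compatible with the
Frobenius,
$$\operatorname{fiber}(\TP(A) \to \TP(A')) \to \TP^{\sharp}(A) \to
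\TP^{\sharp}(A').$$
Some power of the Frobenius maps $A'$ into $A$. As an endomorphism of the
arrow $A \to A'$, this power factors through the identity arrow of $A'$.
So it induces the zero map on the left-hand term. We will show that the
Frobenius itself induces the zero map on the right-hand term.

If $\rho = 1$, then that term vanishes. Otherwise,
Lemma~\ref{completion} allows us to replace $A'$ by the ring
$k[t_1,\dots,t_{\rho}]/(t_it_j \mid i \neq j)$. This is the pointed
monoid algebra of the pointed monoid $\Pi$ that consists of $0$, $1$, and
the powers of the $t_i$. The pointed cyclic bar-construction of $\Pi$ is
a wedge sum indexed by the cyclic words in the letters $t_i$. The empty
word and the words in a single letter account for $T(k)$ and $T(B,\fb)$.
So by~\cite[Theorem~7.1]{hm},
$$T^{\sharp}(A') \simeq T(k) \wedge \bigvee_{m \geq 2} U(m),$$
where $U(m)$ is the sum over the cyclic words of length $m$ that involve
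at least two letters. The Frobenius acts as the smash product of the map
induced by the Frobenius of $k$ and the $\T$-maps $U(m) \to U(pm)$
induced by $t_i \mapsto t_i^p$. It suffices to show that the latter are
equivariantly null-homotopic.

The summand of $U(m)$ indexed by a cyclic word with symmetry group
$C \subset C_m$ is $\T_+ \wedge_C (\Delta^{m-1}/\partial')$. Here the
vertices of $\Delta^{m-1}$ are the $m$ places at which the word can be
cut, and $\partial'$ is the union of the facets opposite to those places
that separate two different letters. There is at least one such place, so
$\Delta^{m-1}/\partial'$ is either contractible or an $(m-1)$-sphere.
Thus $U(m)$ is an $(m-2)$-connected $\T$-CW-complex of topological
dimension at most $m$, with finite isotropy away from the base point.
Moreover, $U(m)^{C_s}$ is homeomorphic to $U(m/s)$ if $s \mid m$, and it
is a point otherwise; here $U(1)$ is a point.

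It follows that a cell $\T/C_s \times D^n$ of $U(m)$ has $s \mid m$ and
$n \leq m/s-1$. The obstruction to extending a null-homotopy over this
cell lies in $\pi_n(U(pm)^{C_s}) = \pi_n(U(pm/s))$. This is trivial,
because $m/s-1 \leq pm/s-2$.
\end{proof}

\section{Proof of Theorem~\ref{planar}}\label{planarsection}

In this section, we assemble the results of the two preceding sections.
We fix an integer $q$ and write $H_i = H^q(\cN^{\geq i,\sharp})$. The
maps $\can,\varphi_i \colon H_i \to H_0$ satisfy
$p^i\varphi_i = \varphi_0 \circ \can$ by~(W2).

\begin{proof}[Proof of Theorem~\ref{planar}~(1)]The cofiber of
$\can \colon \cN^{\geq i,\sharp} \to \cN^{\geq 0,\sharp}$ is a finite
iterated extension of complexes of $\Fp$-vector spaces. So after
inverting $p$, the map $\can \colon H_i \to H_0$ is an isomorphism. By
Proposition~\ref{nilpotent}, so is
$$\can-\varphi_i = (1-p^{-i}\varphi_0) \circ \can.$$
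This holds for every $q$, and hence the cohomology of $\Z_p(i)^{\sharp}$
is $p$-primary torsion. Corollary~\ref{lower} now shows that
$H^1(\Z_p(i)^{\sharp}) = 0$. By Proposition~\ref{upper}, the complex
$\Z_p(i)^{\sharp}$ therefore lies in degree $2$, and it vanishes for
$i = 0$. We conclude from~(W4) that the homotopy groups of $\TC^{\sharp}$
vanish in odd and in negative degrees, and that
\begin{equation}\label{even}
\TC_{2r}^{\sharp} \cong H^2(\Z_p(r+1)^{\sharp})
\end{equation}
for all $r \geq 0$.
\end{proof}

If $\alpha$ is a homomorphism with finite kernel and cokernel, then we
call the number $\card(\ker\alpha)/\card(\operatorname{coker}\alpha)$ its
index.

\begin{lemma}\label{index}If $k$ is finite, then the maps $\can$ and
$\can-\varphi_i$ from $H_i$ to $H_0$ have finite kernels and cokernels,
and their indices are equal.
\end{lemma}

\begin{proof}Let $\mathcal{C}$ be the quotient of the category of
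$\Z_{(p)}$-modules by the Serre subcategory of modules of finite
cardinality. A homomorphism becomes an isomorphism in $\mathcal{C}$ if
and only if its kernel and cokernel are finite. Every isomorphism
$H \to H'$ in $\mathcal{C}$ is represented by such a homomorphism from a
subgroup of finite index in $H$ to a quotient of $H'$ by a finite
subgroup. We define its index by dividing the index of the representative
by the indices of the inclusion and the projection. Since the index of
homomorphisms is multiplicative under composition, this gives a
well-defined multiplicative function from the isomorphisms in
$\mathcal{C}$ to $p^{\Z}$.

By Lemma~\ref{hodge} and~(W3), the complexes $\cN^{j,\sharp}$ have finite
cohomology. So $\can \colon H_j \to H_0$ is an isomorphism in
$\mathcal{C}$ for every $j$, and we may define
$$\psi_j = \varphi_j \circ \can^{-1} \in
\operatorname{End}_{\mathcal{C}}(H_0).$$
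We have $\psi_j = p\psi_{j+1}$ by~(W2), and $\psi_0^e = 0$ for some $e$
by Proposition~\ref{nilpotent}. Therefore,
$$\psi_i^{e+1} = \psi_i^e \cdot p^{ie}\psi_{i+ie}
= (p^i\psi_i)^e \cdot \psi_{i+ie} = \psi_0^e \cdot \psi_{i+ie} = 0.$$
So $1-\psi_i$ is an automorphism of $H_0$ in $\mathcal{C}$. For every $n$
prime to $p$, the binomial series for $(1-\psi_i)^{1/n}$ is a finite sum
with coefficients in $\Z_{(p)}$. Hence the index of $1-\psi_i$ is an
$n$th power in $p^{\Z}$ for all such $n$, and so it is equal to $1$.
Since $\can-\varphi_i = (1-\psi_i) \circ \can$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}~(2)]For a complex $C$ with
finite total cohomology, let $\chi(C) = \prod_q \card(H^q(C))^{(-1)^q}$.
The value of $\chi$ on the fiber of a map is the alternating product of
the indices of the induced maps of cohomology groups. So
Lemma~\ref{index} shows that $\Z_p(i)^{\sharp}$ has finite cohomology and
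that
$$\chi(\Z_p(i)^{\sharp}) = \chi(\operatorname{fiber}(\can))
= \prod_{0 \leq j < i} \chi(\cN^{j,\sharp})^{-1}
= \prod_{0 \leq h < i} \chi(L^{h,\sharp})^{-(i-h)}.$$
For $i \geq 1$, the right-hand side is equal to
$\card(\fb/\fa)^i \cdot \card(B/A)^{i-1}$ by Lemma~\ref{hodge}. Since
$\Z_p(i)^{\sharp}$ lies in degree $2$, the theorem follows by taking
$i = r+1$ and using~(\ref{even}).
\end{proof}

\end{document}
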